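\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lema}{Lemma}[subsection]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{para}[lema]{}
\def\OO{\mathcal O}\def\R{\mathcal R}\def\B{\mathcal B}\def\C{\mathcal C}
\def\G{\mathcal G}\def\J{\mathcal J}\def\I{\mathcal I}\def\F{\mathcal F}
\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\DD{\mathbb D}\def\MM{\mathbb M}\def\KK{\mathbb K}\def\QQ{\mathbb Q}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\n{\mathfrak n}\def\p{\mathfrak p}
\def\fb{\mathfrak b}\def\fd{\mathfrak d}\def\fl{\mathfrak l}\def\fm{\mathfrak m}
\def\fc{\mathfrak c}\def\fk{\mathfrak k}\def\fs{\mathfrak s}
\def\nh{\widehat{\mathfrak n}}
\def\sL{\mathsf L}\def\sR{\mathsf R}\def\ot{\otimes}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ad}{ad}
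\DeclareMathOperator{\id}{id}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Formal multiparameter quantum groups up to deformation]
{Formal multiparameter quantum groups\\ up to twists and 2--cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia and Gavarini proved that a formal multiparameter quantized enveloping algebra (FoMpQUEA) is a deformation of Drinfeld's one, by twist or by 2--cocycle, when its realization is straight and small, or split and minimal. We classify all FoMpQUEAs up to finite chains of twists and polar 2--cocycles. Nothing is assumed about the symmetrizable Cartan matrix or the realization, and the deformations need not be toral. For a given Cartan matrix of size $n$, the invariants are the rank, a submodule of $\Bbbk[[\hbar]]^{2n}$ and, in one extremal case, a sign.

As a consequence we determine exactly which FoMpQUEAs are deformations of Drinfeld's: all of them are if and only if the Cartan matrix is invertible. We also show that one twist and one 2--cocycle always remove the multiparameter, and that both can be needed as soon as the corank is at least two.
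\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hopf algebra can be deformed in two dual ways: a twist changes its coproduct, and a 2--cocycle changes its product. Both have long been used to build multiparameter versions of quantized universal enveloping algebras, or QUEAs. Reshetikhin \cite{Re} twisted Drinfeld's $U_\hbar(\g)$, while the algebras of Hu, Pei and Rosso \cite{HPR} are 2--cocycle deformations of one-parameter ones. See \cite{GG1} and \cite{MT} for further developments.

Garc\'ia and Gavarini \cite{GG2} united the two constructions in the family of \emph{formal multiparameter QUEAs}, or FoMpQUEAs. Such an algebra $U^\R$ depends on a realization $\R=(\h,\{\alpha_i\},\{T_i^\pm\})$ of a matrix $P$, whose symmetric part is a symmetrized generalized Cartan matrix $DA$. They showed that the family is stable under toral twists and toral 2--cocycles. Their main result is that $U^\R$ is a twist deformation of Drinfeld's QUEA if $\R$ is straight and small \cite[Theorem 5.1.5]{GG2}, and a 2--cocycle deformation of its double version if $\R$ is split and minimal \cite[Theorem 5.2.14]{GG2}. The theory was carried over to superalgebras in \cite{GGP}. Toral 2--cocycles have poles in $\hbar$, and the general notion behind them, that of a \emph{polar} 2--cocycle, was introduced in \cite{GG3}.

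Our aim is to settle the problem for all realizations and all such deformations. Call two QUEAs \emph{deformation equivalent} if a finite chain of twists, polar 2--cocycle deformations and isomorphisms leads from one to the other. The intermediate terms may be arbitrary QUEAs. Consider the vectors
\[
w_i^+=T_i^++\alpha_i\,,\qquad w_i^-=T_i^--\alpha_i
\]
in the quadratic module $\h\oplus\h^*$. We prove that \emph{two FoMpQUEAs are deformation equivalent if and only if these configurations correspond, up to relabelling, under an isometry that respects the parity class of the Lagrangian $\h$}. Theorem \ref{thm:main} also states this in terms of explicit invariants, and covers quantum Borel algebras.

The consequences for the main result of \cite{GG2} are as follows (Theorems \ref{thm:standard} and \ref{thm:remove}).
\begin{itemize}
\item[(a)] $U^\R$ is a twist deformation of Drinfeld's QUEA if and only if $\R$ is straight. It is a polar 2--cocycle deformation of the double version if and only if $\R$ is split. There is an exact criterion for mixed chains too.
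\item[(b)] The statement that \emph{every} FoMpQUEA is a deformation of Drinfeld's QUEA, as worded in the abstract of \cite{GG2}, holds exactly when $\det A\ne0$. In affine type there are already uncountably many equivalence classes.
\item[(c)] Every FoMpQUEA can nevertheless be brought to one with $P=DA$ by one toral twist and one toral 2--cocycle. A single deformation, toral or not, suffices for all $\R$ exactly when $A$ has corank at most one.
\end{itemize}

The hard part is to show that the configuration $\{w_i^\pm\}$ survives an arbitrary chain. We recover it from the tensor category of Yetter--Drinfeld modules, using generic Verma modules. Several of the ingredients are known. The invariance of this category under deformations, seen through Hopf bimodules, is in Majid--Oeckl \cite{MO}, and admissible modules over a QUEA come from Appel--Toledano Laredo \cite{AT}. Our conjugacy result adapts the method of Peterson--Kac \cite{PK} to completed algebras. That a 2--cocycle switches off the commutator of $E_i$ and $F_i$ is known for polynomial quantum groups \cite{KS,Ma,Ga}; we check that this cocycle is polar, a property modelled on \cite{EH}. The orthogonal group plays a similar role for finite abelian groups \cite{ENO}; see also \cite{BLS}.

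Section \ref{sec:real} contains the linear algebra of realizations, and Section \ref{sec:lie} treats semiclassical doubles. The quantum objects and their deformations appear in Section \ref{sec:quea}. Section \ref{sec:inv} proves the invariance statement, and Section \ref{sec:class} gives the classification and its consequences.

\section{Realizations and their doubles}\label{sec:real}

Throughout, $\Bbbk$ is a field of characteristic zero, $\OO=\Bbbk[[\hbar]]$, and a bar denotes reduction modulo $\hbar$. Tensor products of topologically free modules are completed. Given vectors $x_i$ and scalars $y=(y_i)$, we write $x_y=\sum_iy_ix_i$. Angle brackets denote linear spans.

\subsection{Realizations, Borel data and their invariants}

\begin{para}\label{real}
\textbf{Realizations.} Let $A$ be a generalized Cartan matrix of rank $r$, indexed by $I=\{1,\dots,n\}$. Fix positive integers $d_i$ such that $DA=(d_ia_{ij})$ is symmetric, and let $P=(p_{ij})\in M_n(\OO)$ satisfy $P+P^T=2DA$. A \emph{realization} $\R$ of $P$ \cite[\S2.1]{GG2} is a free $\OO$--module $\h$ of finite rank $t$, with elements $T_i^\pm\in\h$ and $\alpha_i\in\h^*$, such that
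\begin{equation}\label{eq:real}
\alpha_j(T_i^+)=p_{ij}\,,\qquad\alpha_j(T_i^-)=p_{ji}\,,
\end{equation}
and such that the $S_i=(T_i^++T_i^-)/2$ are independent modulo $\hbar$. Put $\Lambda_i=(T_i^+-T_i^-)/2$. Then $\alpha_j(S_i)=d_ia_{ij}$, and $(\alpha_j(\Lambda_i))$ is the antisymmetric part of $P$. The realization is \emph{straight} if the $\bar\alpha_i$ are independent, and \emph{split} if the $\bar T_i^\pm$ are.

We call $\R$ \emph{standard} if it is straight and all $\Lambda_i$ vanish. This is Kac's realization plus a central summand, and it exists for each $t\ge2n-r$. We call $\R$ \emph{double standard} if $\h$ has a basis consisting of the $S_i$, the $\Lambda_i$ and possibly further vectors, with the $\alpha_j$ vanishing on all basis vectors except the $S_i$.
\end{para}

\begin{definition}
A \emph{Borel datum} $\B$ is a free $\OO$--module $\h$ of finite rank $t$, with finitely many $T_j\in\h$ and $\alpha_j\in\h^*$ $(j\in J)$, such that
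\[
\alpha_j(T_i)+\alpha_i(T_j)=2d_ic_{ij}
\]
for a generalized Cartan matrix $C=(c_{ij})$ and non-zero integers $d_j$ of either sign. Its \emph{double} is $V=\h\oplus\h^*$, with the form $(T+\xi,T'+\xi')=\xi(T')+\xi'(T)$ and the vectors $w_j=T_j+\alpha_j$. Thus $(w_i,w_j)=2d_ic_{ij}$. Its \emph{weight module} is
\[
M(\B)=\big\{\big((v,w_j)\big)_{j\in J}\;\big|\;v\in V\big\}\subseteq\OO^J .
\]
A realization $\R$ gives a Borel datum $\B(\R)$, indexed by $I\times\{\pm\}$, with $w_i^\pm=T_i^\pm\pm\alpha_i$. By \eqref{eq:real} its Gram matrix is $\mathrm{diag}(2DA,-2DA)$. We set $M(\R)=M(\B(\R))\subseteq\OO^n\oplus\OO^n$.\hfill$\diamondsuit$
\end{definition}

A \emph{Lagrangian} of $V$ is a direct summand $\fl=\fl^\perp$. We use the following standard facts. An isotropic direct summand lies in a Lagrangian, and a basis of a Lagrangian extends to a hyperbolic basis. Two Lagrangians have the \emph{same parity} if $\dim\bar\fl/(\bar\fl\cap\bar\fl')$ is even. There are two parity classes, and an isometry of $V$ preserves them exactly when its determinant is $1$.

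\begin{definition}
An \emph{equivalence} $\B\to\B'$ is a pair $(\tau,\pi)$, where $\tau:V\to V'$ is a bijective isometry, $\pi:J\to J'$ is a bijection, and $\tau(w_j)=w'_{\pi(j)}$ for all $j$. It is \emph{even} if $\tau(\h)$ and $\h'$ have the same parity. This is the same as asking it of $\tau(\h^*)$ and $\h'^*$.\hfill$\diamondsuit$
\end{definition}

Let $W\subseteq V$ be the saturation of $\langle w_j\rangle$, a direct summand of $V$. Since the Gram matrix is rational, we have $W=W_0\perp Y$, where $W_0$ is unimodular of rank $\rk C$ and $Y$ is the radical of $W$.

\begin{lema}\label{lem:hensel}
Let $\tau_0:V\to V'$ be linear and isometric on $W$, and let $\bar\tau_0$ be a bijective isometry. Then there is an isometry $\tau$ with $\tau|_W=\tau_0|_W$ and $\bar\tau=\bar\tau_0$.
\end{lema}

\begin{proof}
Write $(\tau_0x,\tau_0y)-(x,y)=\hbar^ma(x,y)$ with $m\ge1$. The form $a$ is symmetric and vanishes on $W\times W$. Using a complement of $W$, we can write $a(x,y)=(Zx,y)+(x,Zy)$ with $Z(W)=0$. For $\tau_0(1-\hbar^mZ)$ the error is divisible by $\hbar^{2m}$. Iterate and pass to the limit.
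\end{proof}

\begin{prop}\label{prop:witt}
Let $\pi:J\to J'$ be a bijection. An equivalence $(\tau,\pi)$ exists if and only if $t=t'$, $\pi$ identifies the Gram matrices, and $\pi M(\B)=M(\B')$.

In that case $e=2t+\rk C-2\rk M(\B)$ is non-negative. If $e>0$, then $\tau$ can be chosen even. If $e=0$, then either all choices of $\tau$ are even or none is.
\end{prop}

\begin{proof}
The conditions are clearly necessary. Since $V\cong V^*\to W^*$ is onto, evaluation at the $w_j$ identifies $W^*$ with $M(\B)$. So $W=M(\B)^*$, and $w_j$ is the $j$--th coordinate function. The conditions therefore give an isomorphism $W\to W'$ with $w_j\mapsto w'_{\pi(j)}$. It is isometric, because the $w_j$ span $W[\hbar^{-1}]$. By Witt's theorem its reduction extends to an isometry $\bar V\to\bar V'$. Any such extension lifts to a linear map extending $W\to W'$, hence to an equivalence by Lemma \ref{lem:hensel}.

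The radical of $\bar W^\perp$ is $\bar Y$, and $\dim\bar W^\perp/\bar Y=e$. If $e>0$, the reflection in an anisotropic vector of $\bar W^\perp$ changes the parity of an extension. If $e=0$, then $\bar W^\perp\subseteq\bar W$. An isometry fixing $\bar W$ pointwise then acts trivially on $\bar V/\bar W\cong(\bar W^\perp)^*$, so its determinant is $1$.
\end{proof}

\begin{para}\label{sign}
\textbf{The sign of a realization.} For $\B(\R)$, choose $I_0\subseteq I$ indexing an invertible principal submatrix of $DA$ of size $r$, and take $W_0=\langle w_i^\pm\rangle_{i\in I_0}$. Put $v_i=\Lambda_i+\alpha_i$, so that $w_i^\pm=S_i\pm v_i$ and $(v_i,v_j)=0$. Then $Y$ is the saturated span of the $S_y$ and $v_y$ with $y\in\Ker A$.

The inequality $e\ge0$ reads $\rk M(\R)\le t+r$. We call $\R$ \emph{tight} if equality holds. In that case
\[
\fl_\R=Y+\langle S_i\rangle_{i\in I}=Y\oplus\langle S_i\rangle_{i\in I_0}
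\]
is a Lagrangian. We set $\varepsilon(\R)=1$ if it has the same parity as $\h$, and $\varepsilon(\R)=-1$ otherwise.

A bijection identifying the Gram matrices of $\B(\R)$ and $\B(\R')$ preserves the signs of the diagonal entries. It is therefore a pair $(\pi_+,\pi_-)$ of bijections $I\to I'$, each carrying $DA$ to $D'A'$. For a permutation $\theta$ preserving $DA$, let $\sgn(\theta)=\pm1$ be its determinant on $\QQ^n/\Ker A$. In the tight case, an equivalence over $(\pi_+,\pi_-)$ is even if and only if
\begin{equation}\label{eq:sign}
\varepsilon(\R)\,\varepsilon(\R')=\sgn(\pi_+^{-1}\pi_-).
\end{equation}
Indeed, in $\bar W'/\bar Y'\cong(\Bbbk^n/\Ker A')^2$ the Lagrangian $\fl_{\R'}$ becomes the diagonal, and $\tau(\fl_\R)$ becomes the image of the diagonal under $1\oplus\pi_-\pi_+^{-1}$.
\end{para}

\subsection{Toral deformations of realizations}

\begin{para}\label{toraldata}
\textbf{Changing the splitting.} A \emph{toral twist} of a Borel datum replaces $T_j$ by $T_j+\Phi(\alpha_j)$, where $\Phi:\h^*\to\h$ is antisymmetric. A \emph{toral 2--cocycle} replaces $\alpha_j$ by $\alpha_j+\chi(-,T_j)$, where $\chi$ is an antisymmetric form on $\h$. The toral deformations of a realization in \cite[\S\S2.2--2.3]{GG2} are these operations on $\B(\R)$, subject to $\chi(S_i,-)=0$.

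Any pair $(\fl,\fm)$ of complementary Lagrangians of $V$ gives a Borel datum on $\fl$: identify $\fm$ with $\fl^*$ and take the components of the $w_j$. Lagrangian complements are graphs of antisymmetric maps. Hence changing $\fm$ is a toral twist, and changing $\fl$ is a toral 2--cocycle. For $\B(\R)$, the new datum comes from a realization whenever $\fl$ contains all $S_i$. The form $\chi$ relating two such Lagrangians $\fl$ kills the $S_i$.
\end{para}

\begin{prop}\label{prop:three}
(a) If there is an even equivalence $\B\to\B'$, then $\B'$ is obtained from $\B$, up to isomorphism, by a toral 2--cocycle, a toral twist and a toral 2--cocycle.

(b) Two realizations are related by toral deformations of realizations and isomorphisms if and only if they admit an even equivalence with $\pi_+=\pi_-$.
\end{prop}

\begin{proof}
We first show that Lagrangians $\fl,\fl'$ of the same parity have a common Lagrangian complement. Write $\bar V=(Z\oplus Z^*)\perp(Z_1\oplus Z_1^*)$ with $\bar\fl=Z\oplus Z_1$ and $\bar\fl'=Z\oplus Z_1^*$. As $\dim Z_1$ is even, there is an invertible antisymmetric map $Z_1\to Z_1^*$. Its graph plus $Z^*$ is a common complement modulo $\hbar$. Lift it to a Lagrangian complement of $\fl$, by lifting the antisymmetric map that describes it. The lift is complementary to $\fl'$ as well.

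Now pull $(\h',\h'^*)$ back to a pair $(\fl,\fm)$ in $V$. For (a), take a common complement $\fc$ of $\h^*$ and $\fm$, and use
\[
(\h,\h^*)\to(\fc,\h^*)\to(\fc,\fm)\to(\fl,\fm).
\]
In (b), the equality $\pi_+=\pi_-$ gives $S_i\in\fl$. Take a common complement $\fc$ of $\h$ and $\fl$, and use $(\h,\h^*)\to(\h,\fc)\to(\fl,\fc)\to(\fl,\fm)$. Conversely, a toral deformation keeps one of the two Lagrangians, so it gives an even equivalence with $\pi=\id$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $\R$ be a realization.

(a) A toral twist followed by a toral 2--cocycle turns $\R$ into a realization of $DA$. If $n-r\le1$, a toral twist suffices.

(b) If $\R$ is straight, a toral twist makes it standard.

(c) If $\R$ is split, a toral 2--cocycle makes it double standard.
\end{prop}

\begin{proof}
(a) Let $\fl_0=\langle S_i\rangle_{i\in I_0}$ and $\fm_0=\langle v_i\rangle_{i\in I_0}$, so $W_0=\fl_0\oplus\fm_0$. Since $\fl_0\subseteq\h\subseteq\fl_0^\perp$, we have $\h=\fl_0\oplus\h_1$ for a Lagrangian $\h_1$ of $W_0^\perp$. Choose a Lagrangian $Y_1\supseteq Y$ of $W_0^\perp$. Take a basis $(y_a)$ of $Y_1$ which starts with a basis of $\langle S_y\rangle_{y\in\Ker A}$, and such that $\bar y_1,\dots,\bar y_c$ span $\bar Y_1\cap\bar\h_1$. Extend it to a hyperbolic basis $(y_a,y_a^*)$ of $W_0^\perp$, and put
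\[
\fl=\fl_0\oplus\langle y_a\rangle_{a\le c}\oplus\langle y_a^*\rangle_{a>c}\,,\qquad
\fm=\fm_0\oplus\langle y_a^*\rangle_{a\le c}\oplus\langle y_a\rangle_{a>c}\,.
\]
A vector of $\bar\fm\cap\bar\h=\bar\fm\cap\bar\h_1$ is orthogonal to $\bar y_1,\dots,\bar y_c$. So it lies in $\langle\bar y_a\rangle_{a>c}\cap\bar\h_1=0$. Hence $(\h,\h^*)\to(\h,\fm)\to(\fl,\fm)$ is a twist followed by a 2--cocycle, and $\fl$ contains all $S_i$. The isotropic module $\fm_0\oplus Y_1$ contains all $v_i$, and is the sum of its intersections with $\fl$ and $\fm$. It therefore contains the new $\Lambda_i$ and $\alpha_j$, whence $\alpha_j(\Lambda_i)=0$.

Suppose $\Ker A$ is spanned by one vector $\delta$, possibly zero. If $\alpha_\delta\ne0$, write $\alpha_\delta=\hbar^m\xi$ with $\bar\xi\neq0$. As $\xi$ kills the $S_i$, it is independent modulo $\hbar$ of the $\alpha_i$ with $i\in I_0$. Choose an antisymmetric $\Phi$ with $\alpha_j(\Phi\alpha_i)=-\alpha_j(\Lambda_i)$ and, if $\xi$ is defined, $\xi(\Phi\alpha_i)=-\xi(\Lambda_i)$, for $i,j\in I_0$. After this twist the antisymmetric form $\alpha_z(\Lambda_y)$ has a radical of corank at most one, so it is zero.

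(b) The $\alpha_i$ are part of a basis and $(\alpha_j(\Lambda_i))$ is antisymmetric. So some antisymmetric $\Phi$ satisfies $\Phi(\alpha_i)=-\Lambda_i$.

(c) Complete $\{S_i,\Lambda_i\}$ to a basis. Let $\alpha_j^\circ$ agree with $\alpha_j$ on the $S_i$ and vanish on the other basis vectors. For the same reason as in (b), there is an antisymmetric $\chi$ with $\chi(-,S_j)=0$ and $\chi(-,\Lambda_j)=\alpha_j^\circ-\alpha_j$.
\end{proof}

\section{Semiclassical doubles}\label{sec:lie}

\subsection{The double and its generic Verma modules}

\begin{para}\label{tate}
\textbf{Even maps.} For any vector space $\g$, give $\g\oplus\g^*$ its canonical symmetric form. Give it also the topology in which the annihilators in $\g^*$ of finite-dimensional subspaces of $\g$ form a basis of neighbourhoods of $0$. An isometric linear homeomorphism $\phi:\g\oplus\g^*\to\g'\oplus\g'^*$ is called \emph{even} if $\phi(\g^*)\cap\g'^*$ has even codimension in $\g'^*$.

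Any three open Lagrangians contain a common open subspace $N$, and $N^\perp/N$ is a finite-dimensional quadratic space. Hence composites and inverses of even maps are even. If $\phi(\g^*)=\g'^*$, then $\phi$ is even. The same holds if $\phi(\g)=\g'$, since $\phi(\g^*)$ is then the graph of an antisymmetric map of finite rank.
\end{para}

\begin{para}\label{double}
\textbf{The double of a Borel datum.} Let $\fd_0$ be the Lie algebra generated by the abelian algebra $\bar V$ and by $e_j,f_j$ $(j\in J)$, with the Serre relations of $C$ and
\[
[v,e_j]=(v,\bar w_j)e_j\,,\qquad[v,f_j]=-(v,\bar w_j)f_j\,,\qquad[e_i,f_j]=\delta_{ij}\,\bar w_i/2d_i\,.
\]
If the $\bar w_j$ are independent, this is the Kac--Moody algebra of $C$ plus a centre. In general, enlarge $\bar V$ by $\Bbbk^J\oplus(\Bbbk^J)^*$ and add the $j$--th basis vector of $\Bbbk^J$ to $\bar w_j$. Then $\fd_0$ is the subquotient $(\Bbbk^J)^\perp/\Bbbk^J$ of the resulting algebra. By \cite[Theorems 2.2 and 9.11]{Ka}, we get a $\mathbb Z^J$--graded decomposition $\fd_0=\n_+\oplus\bar V\oplus\n_-$ with the usual $\n_\pm$. The form of $\bar V$ extends to a non-degenerate invariant form with $(e_j,f_j)=1/2d_j$.

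Let $\nh_-$ be the direct product of the graded pieces of $\n_-$, and $\nh_-^{>m}$ the product of those of height greater than $m$. Put
\[
\fd=\n_+\oplus\bar V\oplus\nh_-\,,\qquad\p=\bar V\oplus\nh_-=\nh_-^\perp\,,\qquad\fb=\bar\h\oplus\n_+\,.
\]
Then $\fb^*=\bar\h^*\oplus\nh_-$ and $\fd=\fb\oplus\fb^*$. The cobracket on $\fb$ defined by $(\xi\ot\eta)\delta(x)=-([\xi,\eta],x)$ satisfies $\delta(\bar\h)=0$ and $\delta(e_j)=\bar T_j\ot e_j-e_j\ot\bar T_j$. With this sign convention, $\fd$ is the Drinfeld double of $\fb$.

Root strings are finite, so $\exp(s\ad e_j)$ and $\exp(s\ad f_j)$, for $s\in\Bbbk$, are continuous isometric automorphisms of $\fd$. Let $G$ be the group they generate. The former preserve $\fb$ and the latter preserve $\fb^*$. Thus all elements of $G$ are even.
\end{para}

Let $\KK\supseteq\Bbbk$ be a field. Call $\lambda\in\bar V\ot\KK$ \emph{generic} if its coordinates are algebraically independent over $\Bbbk$. Let $\bar\MM(\lambda)=U(\fd)\ot_{U(\p)}\KK u$, where $\nh_-u=0$ and $vu=(\lambda,v)u$ for $v\in\bar V$.

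\begin{lema}\label{lem:shap}
Let $\lambda$ be generic.

(a) Taking the coefficient of $u$ identifies $\bar\MM(\lambda)$ with the graded dual of $U(\n_-)\ot\KK$.

(b) The Lie algebra $\fd$ acts faithfully on $\bar\MM(\lambda)$.

(c) The vectors killed by all products of two elements of $\nh_-$ form the $\KK$--span of $u$ and the $e_ju$.
\end{lema}

\begin{proof}
By the Kac--Kazhdan formula \cite{KK}, the determinant of the pairing in each degree is, up to a non-zero scalar, a product of factors
\[
2\textstyle\sum_j\beta_jd_j-(\lambda,\bar w_\beta)-\tfrac s2(\bar w_\beta,\bar w_\beta),
\]
with $\beta$ a positive root and $s\ge1$ an integer. If $\bar w_\beta\ne0$, the factor is non-zero by genericity. Otherwise it equals $2\sum_j\beta_jd_j$, which is non-zero because the $d_j$ have constant sign on the connected support of $\beta$. This proves (a), and (c) follows.

An element of $\fd$ that kills $u$ lies in $\nh_-$. If it kills the whole module, so do its homogeneous components, and these vanish by (a).
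\end{proof}

\subsection{Conjugacy of completed Borel subalgebras}

\begin{prop}\label{prop:conj}
Let $\Bbbk$ be algebraically closed. Let $\phi:\fd'\to\fd$ be an isometric isomorphism of topological Lie algebras between the doubles of two Borel data. Then $g\phi(\p')=\p$ for some $g\in G$.
\end{prop}

\begin{proof}
Let $\widehat\g$ be the Kac--Moody algebra of $C$, completed along $\n_-$, and let $\fc$ be its centre. There is a homomorphism $\fd\to\widehat\g/\fc$ which is the identity on $\n_+$ and $\nh_-$. It sends $v\in\bar V$ to the Cartan element on which the $j$--th simple root takes the value $(v,\bar w_j)$. Put $\fs=\phi(\p')$, and let $\tilde\fs\subseteq\widehat\g$ be the preimage of its image.

Let $L$ be the simple $\widehat\g$--module of lowest weight $-\rho$, with lowest vector $u$. Let $L_2\subseteq L\ot L$ be the submodule generated by $u\ot u$. We use the following theorem of Peterson and Kac \cite[Theorem 1]{PK}: \emph{the group generated by the $\exp(se_j)$ and $\exp(sf_j)$ acts transitively on the lines $\Bbbk x\subseteq L$ with $x\ot x\in L_2$.}

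\emph{Step 1: the subspace of $L$ killed by $\nh_-^{>m}$ is finite-dimensional.} Its graded dual is a cyclic module over the finite-dimensional Lie algebra $\mathfrak a=\nh_-/\nh_-^{>m}$, on which the $f_j$ act locally nilpotently. The set of elements of $\mathfrak a$ acting locally nilpotently is stable under all $\exp(s\ad f_j)$. So its span is stable under all $\ad f_j$ and contains the $f_j$, hence equals $\mathfrak a$. Now apply the PBW theorem to a basis of such elements.

\emph{Step 2: $\tilde\fs$ preserves a finite-dimensional subspace containing $u$.} As $\fs^\perp=\phi(\nh'_-)$ is open, the $\n_+$--components of elements of $\fs$ have height at most some $m$. For large $N$, the open ideal $\fk=\phi(\nh_-^{\prime\,>N})$ of $\fs$ lies in $\nh_-^{>m}$. For degree reasons $[\tilde\fs,\fk]\subseteq\nh_-$ in $\widehat\g$, and therefore $[\tilde\fs,\fk]\subseteq\fk$. So $\tilde\fs$ preserves the subspace $E\subseteq L$ killed by $\fk$. This contains $u$, and is finite-dimensional by Step 1. The image of $\tilde\fs$ in $\mathfrak{gl}(E)$ is solvable, since $\fs/\fk$ is.

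\emph{Step 3.} That image lies in the Lie algebra of the stabilizer in $GL(E)$ of $L_2\cap(E\ot E)$. Being solvable, it lies in the Lie algebra of a Borel subgroup of this stabilizer. The Borel subgroup has a fixed point on the non-empty projective variety $\{\Bbbk x\subseteq E\mid x\ot x\in L_2\}$. By the Peterson--Kac theorem, after replacing $\phi$ by some $g\phi$ we may assume that $\tilde\fs$ preserves $\Bbbk u$. As $\rho$ is regular, no non-zero element of $\n_+$ kills $u$. Hence $\fs\subseteq\p$, and so
\[
\p^\perp\subseteq\fs^\perp\subseteq\fs\subseteq\p .
\]
This gives $\dim\bar V'\le\dim\bar V$. By symmetry the dimensions are equal, so $\fs=\p$.
\end{proof}

\section{FoMpQUEAs and their deformations}\label{sec:quea}

\subsection{Twists and polar 2--cocycles}

A \emph{QUEA} is a topologically free Hopf $\OO$--algebra $H$ with $\bar H=U(\g)$, where $\g$ may be infinite-dimensional. A \emph{twist} is an invertible counital $\F\in H\ot H$ with $\F_{12}(\Delta\ot\id)(\F)=\F_{23}(\id\ot\Delta)(\F)$. The units of $U(\g\oplus\g)$ are scalars, so $\bar\F=1$. Thus $H^\F$, with coproduct $\F\Delta\F^{-1}$, is a QUEA with the same Lie algebra.

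A polar 2--cocycle \cite{GG3} has the form $\exp_*(\hbar^{-1}\chi)$. This series need not converge on all of $H\ot H$, so we work with its logarithm.

\begin{para}
\textbf{Logarithmic calculus.} Give the convolution algebra $H^*$ the topology of pointwise convergence. Let $\I=\{\xi\mid\xi(1)=0\}$, and let $\I_m$ be the closure of $\I^m$. Since $\bar H$ is cocommutative, $\{\xi,\eta\}=\hbar^{-1}(\xi*\eta-\eta*\xi)$ lies in $\I$. By the Leibniz rule, $\{\I_a,\I_b\}\subseteq\I_{a+b-1}$. Since $\bar H$ is connected, the iterated reduced coproducts of any $x\in H$ tend to $0$, so $\I_m(x)\to0$. Hence the Campbell--Hausdorff series
\[
\xi\star\eta=\xi+\eta+\tfrac12\{\xi,\eta\}+\cdots
\]
is a group law on $\I_2$. Formally, $e^{\xi/\hbar}*e^{\eta/\hbar}=e^{(\xi\star\eta)/\hbar}$.

Call a topologically free $H$--bicomodule $\X$ \emph{almost symmetric} if its coactions $\varrho_L$ and $\varrho_R$ agree modulo $\hbar$, up to the flip. An example is $H$ itself. On such an $\X$ put
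\[
\sL_\xi=(\xi\ot\id)\varrho_L\,,\qquad\sR_\xi=(\id\ot\xi)\varrho_R\,,\qquad\partial_\xi=\hbar^{-1}(\sL_\xi-\sR_\xi).
\]
\end{para}

\begin{lema}\label{lem:exp}
For $\xi,\eta\in\I_2$, the series $e^{\partial_\xi}$ converges pointwise on $\X$, and $e^{\partial_{\xi\star\eta}}=e^{\partial_\eta}e^{\partial_\xi}$. Both coactions satisfy $\varrho\,e^{\partial_\xi}=(e^{\partial_\xi}\ot e^{\partial_\xi})\varrho$.
\end{lema}

\begin{proof}
The operators $\sL$ commute with the operators $\sR$, and $\sL_{\xi*\eta}=\sL_\eta\sL_\xi$, $\sR_{\xi*\eta}=\sR_\xi\sR_\eta$. So for all $\xi,\eta\in\I$,
\[
[\sL_\eta,\partial_\xi]=\sL_{\{\xi,\eta\}}\,,\qquad
\partial_{\xi*\eta}=\sL_\eta\partial_\xi+\sR_\xi\partial_\eta\,,\qquad
[\partial_\xi,\partial_\eta]=\partial_{\{\eta,\xi\}}\,.
\]
Let $\bar\X_m\subseteq\bar\X$ be the subspace killed by $\sL(\I_m)$. This is an exhaustive filtration with $\bar\X_0=0$. By the first formula each $\partial_\xi$ preserves it. By the second, $\partial_\xi$ lowers it when $\xi\in\I_2$. Hence, for $\xi,\eta\in\I_2$, all sufficiently long words in $\partial_\xi,\partial_\eta$ send a given vector into $\hbar\X$, and by iteration into $\hbar^N\X$. This gives convergence, and the third formula gives the product rule. Finally, coassociativity gives $\varrho\,\partial_\xi=(\partial_\xi\ot1+1\ot\partial_\xi)\varrho$.
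\end{proof}

We apply this to the QUEAs $H^{\ot2}$ and $H^{\ot3}$. Let $m$ be the product of $H$.

\begin{definition}
A \emph{polar 2--cocycle} $\sigma=\exp_*(\hbar^{-1}\chi)$ is given by $\chi\in(H\ot H)^*$ such that $\chi(1,-)=0=\chi(-,1)$ and
\begin{equation}\label{eq:polar}
(\chi\ot\epsilon)\star\big(\chi\circ(m\ot\id)\big)=(\epsilon\ot\chi)\star\big(\chi\circ(\id\ot m)\big).
\end{equation}
The deformation $H_\sigma$ is the coalgebra $H$ with the product $m_\sigma=m\circ e^{\partial_\chi}$.\hfill$\diamondsuit$
\end{definition}

Here $\chi\in\I_2$, as it is a pointwise limit of sums of products $\xi\ot\eta$ with $\xi,\eta\in\I$. Equation \eqref{eq:polar} is the logarithm of the usual cocycle identity, and $m_\sigma$ is the usual $\sigma*m*\sigma^{-1}$. Every ordinary normalized $\OO$--valued 2--cocycle is polar, with $\chi=\hbar\log_*\sigma$.

\begin{para}\label{products}
\textbf{Deformed products.} For any morphism $\mu:\X\ot\Y\to\mathcal Z$ of almost symmetric $H$--bicomodules, put $\mu_\sigma=\mu\,e^{\partial_\chi}$. Let $\omega$ be the common value of the two sides of \eqref{eq:polar}. Whenever the compositions make sense, Lemma \ref{lem:exp} gives
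\[
\mu'_\sigma(\mu_\sigma\ot1)=\mu'(\mu\ot1)e^{\partial_\omega},\qquad
\mu'_\sigma(1\ot\mu_\sigma)=\mu'(1\ot\mu)e^{\partial_\omega}.
\]
So every associativity identity survives the deformation. By the same lemma, $\mu_\sigma$ is colinear with respect to $m_\sigma$. Unit axioms survive because $\partial_\chi$ kills $1\ot x$ and $x\ot1$. In particular $H_\sigma$ is a bialgebra whose reduction is connected and cocommutative, hence a QUEA.

As $\xi\circ e^{\partial_\eta}=\eta\star\xi\star(-\eta)$, the usual computation in the group $(\I_2,\star)$ shows two more facts. First, $-\chi$ defines a polar 2--cocycle of $H_\sigma$. Second, deforming by $\chi$ and then by $\chi'$ is deforming by $\chi'\star\chi$. Thus deformation equivalence is an equivalence relation, and consecutive 2--cocycles can be merged.
\end{para}

\subsection{FoMpQUEAs and quantum Borel algebras}

\begin{para}\label{algebras}
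\textbf{The algebras.} Put $q_i=e^{\hbar d_i}$, $q_{ij}=e^{\hbar p_{ij}}$ and $K_i^\pm=e^{\pm\hbar T_i^\pm}$. The FoMpQUEA $U^\R$ is the complete algebra generated by the commuting elements of $\h$ and by $E_i,F_i$, with relations
\begin{equation}\label{eq:rel}
[T,E_i]=\alpha_i(T)E_i\,,\quad[T,F_i]=-\alpha_i(T)F_i\,,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i^+-K_i^-}{q_i-q_i^{-1}}\,,
\end{equation}
\[
\sum_{k=0}^{1-a_{ij}}(-1)^k\begin{bmatrix}1-a_{ij}\\k\end{bmatrix}_{q_i}q_{ij}^{k/2}q_{ji}^{-k/2}E_i^{1-a_{ij}-k}E_jE_i^k=0\qquad(i\ne j),
\]
and the same Serre relations for the $F_i$ with all products reversed. The elements of $\h$ are primitive, and
\[
\Delta E_i=E_i\ot1+K_i^+\ot E_i\,,\qquad\Delta F_i=F_i\ot K_i^-+1\ot F_i\,.
\]
By \cite[Theorems 4.2.7 and 4.3.2]{GG2}, this is a Hopf algebra and $U^\R=U^-\ot U^0\ot U^+$. Here $U^0$ is the completed symmetric algebra of $\h$, and $U^\pm$ are defined by the Serre relations. The algebras $U^\pm$ are bicharacter twists of their one-parameter versions. So their graded pieces $U^\pm_\beta$ are free and reduce to those of $U(\n_\pm)$, by \cite[\S33.1]{Lu}.

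The triangular decomposition and the direct verification of the Hopf structure use neither the independence of the $S_i$ nor the signs of the $d_i$. So for a Borel datum $\B$ we may form the same algebra with $V$ in place of $\h$, with $T_j^+=T_j$ and $T_j^-=\alpha_j$, and with roots $(w_j,-)$. We call it $\DD$; it satisfies $\bar\DD=U(\fd_0)$. Its Hopf subalgebra $U^\B=U^0\ot U^+$, generated by $\h$ and the $E_j$, is a quantization of $\fb$. The positive Borel FoMpQUEAs of \cite{GG2} are of this form.
\end{para}

\begin{para}\label{toral}
\textbf{Toral deformations.} By \cite[Theorems 5.1.4 and 5.2.12]{GG2}, the toral deformations of $\R$ are realized by twists and polar 2--cocycles of $U^\R$. The twist is $e^{\hbar\Phi/2}$, for $\Phi$ viewed in $\h\ot\h$. The cocycle attached to $\sum\chi_{ab}\,\xi_a\ot\xi_b\in\h^*\ot\h^*$ has logarithm $(2\hbar)^{-1}\sum\chi_{ab}\,\xi_a\ot\xi_b$. Here each $\xi\in\h^*$ is extended to the $\epsilon$--derivation that kills the other generators.

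The condition $\chi(S_i,-)=0$ serves only to make these derivations compatible with the last relation in \eqref{eq:rel}. That relation is absent from $U^\B$. So the computations of \cite{GG2} for $\h$ and the $E_j$ show that \emph{every} toral deformation of $\B$ is realized by a twist or a polar 2--cocycle of $U^\B$.
\end{para}

The next result provides the one non-toral deformation that we need.

\begin{prop}\label{prop:link}
$U^\R$ is a polar 2--cocycle deformation of $U^{\B(\R)}$.
\end{prop}

\begin{proof}
For $a,b\in\OO$ with $b-a\in\hbar\OO$, replace $K_i^+-K_i^-$ in \eqref{eq:rel} by $aK_i^+-bK_i^-$. The triangular decomposition persists. Indeed, its proof in \cite[Lemma 4.2.6]{GG2} commutes the generators past the Serre elements, and the terms in $K_i^+$ and in $K_i^-$ cancel separately. We obtain products $m_{b,a}$ on
\[
\mathcal U=\textstyle\bigoplus_{\beta,\gamma}U^-_\beta\ot U^0\ot U^+_\gamma\,.
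\]
This is a dense subcoalgebra of $U^\R$, graded by the total number of factors $E_i$ and $F_i$. On each graded piece, $m_{b,a}$ is a polynomial in $a$ and $(b-a)/\hbar$ with coefficients defined over $\OO$. After inverting $\hbar$, it is therefore defined and associative for all $a,b$.

The identity
\[
(bK^+-cK^-)\ot K^-+K^+\ot(aK^+-bK^-)=aK^+\ot K^+-cK^-\ot K^-
\]
shows that the formulas for $\Delta$ give an algebra map from $m_{c,a}$ to $m_{c,b}\ot m_{b,a}$. As a linear map it does not depend on $a,b,c$. Put $\sigma_{b,a}=\epsilon\circ m_{b,a}$, so that $\sigma_{a,a}=\epsilon\ot\epsilon$. Applying counits gives
\[
m_{c,a}=\sigma_{c,b}*m_{b,a}=m_{c,b}*\sigma_{b,a}\,,\qquad\sigma_{c,a}=\sigma_{c,b}*\sigma_{b,a}\,.
\]
Hence $\sigma=\sigma_{1,0}$ satisfies $m_{1,1}=\sigma*m_{0,0}*\sigma^{-1}$. It is a normalized 2--cocycle for $m_{0,0}$, because $m_{1,0}=\sigma*m_{0,0}$ is associative.

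Differentiating $\sigma_{b,0}=\sigma_{b,s}*\sigma_{s,0}$ at $b=s$ gives
\[
\tfrac{d}{ds}\sigma_{s,0}=\hbar^{-1}\chi_s*\sigma_{s,0}\,,\qquad\chi_s=\tfrac{d}{dz}\sigma_{s+\hbar z,\,s}\big|_{z=0}\,.
\]
The form $\chi_s$ takes values in $\OO[s]$ and vanishes in degree zero. By the Magnus expansion, $\chi=\hbar\log_*\sigma$ is a rational combination of iterated integrals of brackets $\{\chi_{s_1},\{\chi_{s_2},\dots\}\}$, finite in each degree. So $\chi$ is $\OO$--valued, and extends to the completion. All the series involved are finite in each degree. Hence \eqref{eq:polar} and $m_{1,1}=m_{0,0}\,e^{\partial_\chi}$ hold on tensor powers of $\mathcal U$, and by density everywhere.

The product $m_{1,1}$ is that of $U^\R$. For $m_{0,0}$, put $E_i^-=F_ie^{\hbar T_i^-}$. This element has weight $-\alpha_i$, and
\[
\Delta E_i^-=E_i^-\ot1+e^{\hbar T_i^-}\ot E_i^-,\qquad E_iE_j^-=q_{ij}^{-1}E_j^-E_i\,.
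\]
The Serre relations of the $F_i$ become those of the $E_i^-$ for the parameters $q_{ji}^{-1}$. These are the relations of $U^{\B(\R)}$.
\end{proof}

\section{Invariants of arbitrary deformations}\label{sec:inv}

\subsection{Transport of Yetter--Drinfeld modules}

Let $H$ be a QUEA with antipode $\mathcal S$. Let $\C(H)$ be the tensor category of topologically free left modules and left comodules $X$ such that
\begin{equation}\label{eq:yd}
\varrho(hx)=h_{(1)}x_{(-1)}\mathcal S(h_{(3)})\ot h_{(2)}x_{(0)}\,,\qquad\varrho(x)\equiv1\ot x\pmod\hbar.
\end{equation}
By coassociativity, $x\mapsto\hbar^{-1}(\varrho(x)-1\ot x)$ reduces to a map $\bar X\to\g\ot\bar X$. So each element of $\fd(H)=\g\oplus\g^*$ operates on $\bar X$. The semiclassical limit of the axioms says that this is an action of the Drinfeld double, with the sign convention of \S\ref{double}. For $H=U^\B$ we have $\fd(H)=\fd$.

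\begin{prop}\label{prop:transport}
Let $H$ and $H'$ be deformation equivalent. Then there exist:
\begin{itemize}
\item[(i)] a functor $\G:\C(H)\to\C(H')$ which is the identity on underlying $\OO$--modules and maps;
\item[(ii)] natural isomorphisms $\J:\G X\ot\G Y\to\G(X\ot Y)$ with $\bar\J=\id$;
\item[(iii)] an even map $\phi:\fd(H)\to\fd(H')$ such that $\phi(z)$ acts on $\overline{\G X}$ as $z$ acts on $\bar X$.
\end{itemize}
If the chain contains no twist, then $\phi(\g^*)=\g'^*$.
\end{prop}

\begin{proof}
Such data can be composed, so we treat one step. Yetter--Drinfeld modules $X$ correspond to Hopf bimodules $\X=X\ot H$. One recovers $X$ as the right coinvariants, with the action $h_{(1)}x\mathcal S(h_{(2)})$. This holds in any symmetric category where idempotents split \cite{BD}, so it holds for topologically free modules. The congruence in \eqref{eq:yd} says that $\X$ is almost symmetric.

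The bimodule of $X\ot Y$ is $\X\ot_H\Y$. The canonical map $\mu:\X\ot\Y\to\X\ot_H\Y$ is a balanced morphism of bimodules and bicomodules. Any map with these properties restricts, on coinvariants, to a morphism of Yetter--Drinfeld modules.

\emph{Polar 2--cocycles.} Keep the coactions, and deform both actions and $\mu$ as in \S\ref{products}. We get Hopf bimodules over $H_\sigma$ with the same coinvariants, and $\mu_\sigma$ has the properties just listed. This defines $\G$ and $\J$. On $X\ot Y$ we have $\sR_\chi=0$ and $\sL_\chi\equiv0$ modulo $\hbar^2$, so $\bar\J=\id$.

The action of $\g^*$ is unchanged. For $h\in\g$ and $x\in\bar X$ we have
\[
\partial_\chi(h\ot x)=1\ot\bar\chi(h,-)x\,,\qquad\partial_\chi(x\ot h)=\bar\chi(-,h)x\ot1\,,
\]
and $\partial_\chi^2$ kills both tensors. Since $h$ acts by $hx-xh$, its new action is the old action of $h+\gamma(h,-)$, where $\gamma$ is the antisymmetric form $\bar\chi-\bar\chi_{21}$ on $\g$. So we take $\phi(h+\xi)=h+\xi-\gamma(h,-)$. This is an isometric homeomorphism fixing $\g^*$.

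\emph{Twists.} Keep the actions and $\mu$, and replace each coaction $\varrho$ by $\F\varrho(-)\F^{-1}$. By the twist identity we get Hopf bimodules over $H^\F$. The map $\mu$ remains colinear because it is balanced. The new coinvariants form a direct summand with the same reduction as $X$. We identify them with $X$ through $\id\ot\epsilon:X\ot H\to X$. This defines $\G$ and $\J$, with $\bar\J=\id$, and the action of $\g$ is unchanged.

The reduction of $\hbar^{-1}(\F-1)$ is a co-Hochschild 2--cocycle of $U(\g)$. So the reduction $c$ of $\hbar^{-1}(\F-\F_{21})$ lies in $\wedge^2\g$ \cite[Proposition 2.2]{Dr}. The action of $\g^*$ is read off from $\hbar^{-1}(\varrho_L-\mathrm{flip}\circ\varrho_R)$ modulo $\hbar$. On $x\in\bar X$, the twist adds $[c,1\ot x]$ to this map. Thus the new action of $\xi$ is the old action of $\xi+(\xi\ot\id)(c)$. We take $\phi(h+\xi)=h+\xi-(\xi\ot\id)(c)$, an isometric homeomorphism fixing $\g$.

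In both cases $\phi$ is even, by \S\ref{tate}.
\end{proof}

\subsection{Recovering the Borel datum}

All $\DD$--modules below are topologically free.

\begin{lema}\label{lem:D}
Each $X\in\C(U^\B)$ is naturally a $\DD$--module. This structure is compatible with tensor products, and reduces to the action of $\fd_0\subseteq\fd$ on $\bar X$.
\end{lema}

\begin{proof}
Extend $\xi\in\h^*$ to an $\epsilon$--derivation of $U^\B$ as in \S\ref{toral}, and let $\kappa_j$ be the character $\exp_*(-\alpha_j)$. Define $\psi_j\in(U^\B)^*$ by $\psi_j(hE_j)=\epsilon(h)$ for $h\in U^0$, and by zero in all other degrees. Then
\[
\psi_j(ab)=\psi_j(a)\kappa_j(b)+\epsilon(a)\psi_j(b),\qquad\xi*\psi_j-\psi_j*\xi=\hbar\,\xi(T_j)\psi_j\,.
\]
Let $\xi$ act on $X$ by $\hbar^{-1}\sL_\xi$, and $F_j$ by $(q_j-q_j^{-1})^{-1}\sL_{\psi_j}$. These are defined over $\OO$ by \eqref{eq:yd}, and $K_j^-=e^{-\hbar\alpha_j}$ acts by $\sL_{\kappa_j}$. The $\xi$ commute with each other. The two displayed formulas give the coproduct of $F_j$ and the relation for $[\xi,F_j]$. Next, \eqref{eq:yd} gives
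\begin{align*}
\varrho(Tx)&=[T,x_{(-1)}]\ot x_{(0)}+x_{(-1)}\ot Tx_{(0)}\,,\\
\varrho(E_ix)&=E_ix_{(-1)}\ot x_{(0)}+K_i^+x_{(-1)}\ot E_ix_{(0)}\\
&\qquad-K_i^+x_{(-1)}(K_i^+)^{-1}E_i\ot K_i^+x_{(0)}\,.
\end{align*}
Applying $\xi$ and $\psi_j$ to the first factor yields $[\xi,T]=0$ and the remaining relations in \eqref{eq:rel}.

The Serre elements in the $F_j$ are skew-primitive \cite[proof of Theorem 4.3.2]{GG2}. So the corresponding functionals are skew derivations of $U^\B$. They vanish on the generators for degree reasons, hence they are zero. Finally, $\bar F_j$ acts as the functional $\bar\psi_j/2d_j=(f_j,-)$ on $\fb$.
\end{proof}

\begin{lema}\label{lem:lift}
The action on $\fd_0$ of any $g\in G$ lifts to an algebra automorphism $\vartheta$ of $\DD$ with the following property. Writing $X^\vartheta$ for the pull-back of a module, there are natural isomorphisms $X^\vartheta\ot Y^\vartheta\to(X\ot Y)^\vartheta$ which reduce to the identity.
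\end{lema}

\begin{proof}
It suffices to treat generators of $G$. Let $y$ be a scalar multiple of some $E_j$ or $F_j$. Then $\ad y$ is locally nilpotent modulo $\hbar$, so $\vartheta=e^{\ad y}$ converges. Put $y_0=y\ot1+1\ot y$, and $\nabla(a)=\Delta(y)a-ay_0$ for $a\in\DD\ot\DD$. Modulo $\hbar$ we have $\nabla=\ad y_0$. So $e^\nabla$ converges, and $\Omega=e^\nabla(1)$ reduces to $1$. From
\[
\nabla(ab)=[\Delta y,a]\,b+a\nabla(b)=\nabla(a)\,b+a\,[y_0,b]
\]
we get $e^{\ad\Delta y}(a)\,\Omega=e^\nabla(a)=\Omega\,e^{\ad y_0}(a)$. For $a=\Delta x$ this reads $\Delta(\vartheta x)\,\Omega=\Omega\,(\vartheta\ot\vartheta)(\Delta x)$. The action of $\Omega$ is the required isomorphism.
\end{proof}

\begin{lema}\label{lem:rigid}
Let $R=\KK[[\hbar]]$. Let $X$ be a topologically free $R$--module with an $R$--linear action of $\DD$, such that $\bar X=\bar\MM(\bar\nu)$ for a generic $\bar\nu$. Then the common kernel of the $F_j$ is $R\tilde u$, for some lift $\tilde u$ of $u$. This vector has a weight $\nu\in V\ot R$ lifting $\bar\nu$. The module $X$ is the completed direct sum of the $RU^+_\beta\tilde u$, which have weights $\nu+w_\beta$.
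\end{lema}

\begin{proof}
Write the Serre elements in the $F_j$ as $\sum_ja_{sj}F_j$, and consider the complex
\[
X\xrightarrow{\ d_0\ }\textstyle\bigoplus_jX\xrightarrow{\ d_1\ }\bigoplus_sX\,,\qquad d_0x=(F_jx)_j\,,\quad d_1(x_j)=\big(\sum_ja_{sj}x_j\big)_s\,.
\]
By Lemma \ref{lem:shap}(a), its reduction is the graded dual of the exact sequence $\bigoplus_sU(\n_-)\to\bigoplus_jU(\n_-)\to U(\n_-)$ given by the Serre presentation. So the reduction is exact in the middle, and $\Ker\bar d_0=\KK u$.

Suppose $x$ lifts $u$ and $d_0x=\hbar^my$ with $m\ge1$. Then $d_1y=0$, so $\bar y=\bar d_0\bar z$ for some $z$. Replacing $x$ by $x-\hbar^mz$ increases $m$, and in the limit we get $\tilde u$. The closed submodule $\Ker d_0$ is saturated and reduces into $\KK u$, so it equals $R\tilde u$. It is stable under $V$. Finally, $U^+\ot R\to X$, $a\mapsto a\tilde u$, is bijective because its reduction is.
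\end{proof}

\begin{para}\label{verma}
\textbf{Quantum Verma modules.} Let $\lambda\in V\ot R$ be \emph{generic}, meaning that $\bar\lambda$ is. Put $g_\lambda=e^{\hbar\lambda_\h}$, where $\lambda_\h$ is the $\h$--component of $\lambda$. Define $\MM(\lambda)=U^\B\ot_{U^0}Ru$ by
\[
Tu=(\lambda,T)u\,,\qquad\varrho(hu)=h_{(1)}g_\lambda\mathcal S(h_{(3)})\ot h_{(2)}u\,,
\]
where scalars in $R$ are moved to the second factor. This is an object of $\C(U^\B)$ on which $R$ acts by endomorphisms, and it reduces to $\bar\MM(\bar\lambda)$. In any $R$--linear object, a vector $x$ with $Tx=(\lambda,T)x$ and $\varrho(x)=g_\lambda\ot x$ defines a morphism from $\MM(\lambda)$.

Suppose that $\lambda$, $\mu$ and $\lambda+\mu$ are generic. We have
\[
\varrho(E_ju)=g_{\lambda+w_j}\ot E_ju+\big(1-e^{\hbar(\lambda,w_j)}\big)E_jg_\lambda\ot u\,,
\]
and the last coefficient is $\hbar$ times a unit. So for a suitable $a_j\in R$ the terms containing $E_j$ in the first factor cancel in the coaction on $x_j=E_ju\ot u+a_j\,u\ot E_ju$. The vectors $u\ot u$ and $x_j$ thus define morphisms
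\begin{equation}\label{eq:morph}
\MM(\lambda+\mu)\longrightarrow\MM(\lambda)\ot_R\MM(\mu)\longleftarrow\MM(\lambda+\mu+w_j).
\end{equation}
\end{para}

We can now prove the invariance statement.

\begin{theorem}\label{thm:inv}
If $U^\B$ and $U^{\B'}$ are deformation equivalent, there is an even equivalence $(\tau,\pi):\B\to\B'$.

If the chain contains no twist, then for this $\pi$ there is also a linear isomorphism $\bar\h\to\bar\h'$ with $\bar T_j\mapsto\bar T'_{\pi(j)}$.
\end{theorem}

\begin{proof}
A chain of deformations survives an extension of $\Bbbk$. By Proposition \ref{prop:witt}, the existence of an even equivalence over a given $\pi$ is unaffected by such an extension. So is the last assertion, which concerns only dimensions and linear relations. We may therefore assume that $\Bbbk$ is algebraically closed.

\emph{Step 1: matching the Borel subalgebras.} Take $\G,\J,\phi$ from Proposition \ref{prop:transport}. Since $\fd$ acts faithfully on a generic Verma module, property (iii) forces $\phi$ to be a Lie algebra isomorphism. By Proposition \ref{prop:conj}, there is $g\in G'$ such that $\psi=g\phi$ maps $\p$ onto $\p'$. Then $\psi$ maps $\nh_-=\p^\perp$ onto $\nh'_-$, and induces an isometry $\psi_0:\bar V\to\bar V'$. As $\psi$ is even, $\psi_0(\bar\h^*)$ and $\bar\h'^*$ have the same parity.

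Regard $\G X$ as a $\DD'$--module by Lemma \ref{lem:D}, and pull it back along the lift of $g^{-1}$ from Lemma \ref{lem:lift}. We still write $\G$ for the resulting functor to $\DD'$--modules. It has properties (i) and (ii), and $z\in\fd'_0$ acts on $\overline{\G X}$ as $\psi^{-1}(z)$ acts on $\bar X$. In particular $\overline{\G\MM(\lambda)}=\bar\MM'(\psi_0\bar\lambda)$, with the same vector $u$. By Lemma \ref{lem:rigid}, $\G\MM(\lambda)$ has a lowest vector $\tilde u$ lifting $u$. Call its weight $\tau_0(\lambda)\in V'\ot R$.

\emph{Step 2: $\tau_0$ is linear.} Let $\lambda_0$ be the weight whose coordinates are independent variables $x=(x_a)$, over $R_0=\Bbbk(x)[[\hbar]]$. In coordinates, $\tau_0(\lambda_0)=\sum_m\hbar^m\varphi_m(x)$ for rational maps $\varphi_m$. For any generic $\lambda$ over any $R$, substitution is a continuous homomorphism $R_0\to R$ taking $\lambda_0$ to $\lambda$. It gives a morphism $\MM(\lambda_0)\to\MM(\lambda)$, which takes a lowest vector to a lowest vector after applying $\G$. Hence
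\[
\tau_0(\lambda)=\textstyle\sum_m\hbar^m\varphi_m(\lambda).
\]

Now let $R=\Bbbk(x,y)[[\hbar]]$, and let $\lambda,\mu$ have coordinates $x,y$. By naturality, $\J$ commutes with the action of $R$ on each factor. So it descends to an isomorphism
\[
Z:=\G\MM(\lambda)\ot_R\G\MM(\mu)\longrightarrow\G\big(\MM(\lambda)\ot_R\MM(\mu)\big).
\]
By Lemma \ref{lem:rigid}, $Z$ is a completed direct sum of free modules $Z_{\beta,\gamma}$ of weight $\tau_0(\lambda)+\tau_0(\mu)+w'_{\beta+\gamma}$. A weight vector with a non-zero component in $Z_{\beta,\gamma}$ has exactly this weight.

The first morphism in \eqref{eq:morph} gives a vector of $Z$ of weight $\tau_0(\lambda+\mu)$ which reduces to $u\ot u$. So $\tau_0(\lambda+\mu)=\tau_0(\lambda)+\tau_0(\mu)$, and every $\varphi_m$ is additive. An additive rational map has constant derivative, so it is linear. Thus $\tau_0$ is an $\OO$--linear map $V\to V'$, and $\bar\tau_0=\psi_0$.

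\emph{Step 3: $\tau_0$ matches the simple roots.} The subspace in Lemma \ref{lem:shap}(c) is the same for $\fd$ and for $\fd'$. Hence $|J|=|J'|$, and in $\bar\MM(\bar\lambda)$ we have
\[
e_ju\equiv\textstyle\sum_ib_{ij}\,e'_iu\pmod{\KK u}
\]
for an invertible matrix $(b_{ij})$. A non-zero term of its determinant gives a bijection $\pi$ with $b_{\pi(j),j}\ne0$ for all $j$. The second morphism in \eqref{eq:morph} gives a vector of $Z$ of weight $\tau_0(\lambda+\mu+w_j)$ which reduces to $\bar x_j$. Its component along $E'_{\pi(j)}\tilde u\ot\tilde u$ is therefore non-zero. Comparing weights, we get $\tau_0(w_j)=w'_{\pi(j)}$.

The integers $(w_i,w_j)$ and $(\tau_0w_i,\tau_0w_j)$ agree modulo $\hbar$, so they are equal. Hence $\tau_0$ is isometric on $W$. Lemma \ref{lem:hensel} gives an equivalence $(\tau,\pi)$ with $\bar\tau=\psi_0$, and it is even by Step 1.

\emph{Chains without twists.} Here $\phi(\fb^*)=\fb'^*$. Since $\alpha_j(T_j)=2d_j$, no $\bar T_j$ vanishes, so $\nh_-$ is the closure of $[\fb^*,\fb^*]$. We may thus take $g=1$. Then $\psi_0(\bar\h^*)=\bar\h'^*$, and $\psi_0$ induces the required map on $\bar\h=\bar V/\bar\h^*$.
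\end{proof}

\section{Classification: FoMpQUEAs vs.\ Drinfeld's QUEAs}\label{sec:class}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $\R$ and $\R'$ be arbitrary realizations, of ranks $t$ and $t'$, of matrices with symmetric parts $DA$ and $D'A'$. The following are equivalent.
\begin{itemize}
\item[(a)] $U^\R$ and $U^{\R'}$ are deformation equivalent.
\item[(b)] $U^{\R'}\cong\big(((U^\R)_\sigma)^\F\big)_{\sigma'}$ for some twist $\F$ and polar 2--cocycles $\sigma,\sigma'$.
\item[(c)] There is an even equivalence $\B(\R)\to\B(\R')$.
\item[(d)] We have $t=t'$, and there are bijections $\pi_\pm:I\to I'$ carrying $DA$ to $D'A'$ such that
\[
(\pi_+\oplus\pi_-)M(\R)=M(\R')
\]
and, if $\R$ is tight, $\varepsilon(\R)\,\varepsilon(\R')=\sgn(\pi_+^{-1}\pi_-)$.
\end{itemize}
If $\pi_+=\pi_-$ is possible in (d), toral deformations of FoMpQUEAs suffice.

Likewise, two quantum Borel algebras $U^\B$ and $U^{\B'}$ are deformation equivalent if and only if there is an even equivalence $\B\to\B'$.
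\end{theorem}

\begin{proof}
The statement on Borel algebras follows from Theorem \ref{thm:inv}, Proposition \ref{prop:three}(a) and \S\ref{toral}. Together with Proposition \ref{prop:link}, it shows that (a) implies (c).

Assume (c). Proposition \ref{prop:three}(a) joins $U^{\B(\R)}$ to $U^{\B(\R')}$ by a 2--cocycle, a twist and a 2--cocycle. Proposition \ref{prop:link} adds a 2--cocycle at each end. Merging adjacent 2--cocycles gives (b), which implies (a).

Conditions (c) and (d) are equivalent by Proposition \ref{prop:witt} and \eqref{eq:sign}. The claim on toral deformations follows from Proposition \ref{prop:three}(b).
\end{proof}

\subsection{Deformations of Drinfeld's QUEA}

By \emph{Drinfeld's QUEA} we mean $U^\R$ for a standard $\R$, that is, $U_\hbar$ of a Kac--Moody algebra plus a centre. By its \emph{double version} we mean $U^\R$ for a double standard $\R$. The one considered in \cite{GG2} has $t=2n$.

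Put $a(\R)=\dim\langle\bar\alpha_i\rangle$, and let $\g$ be the Lie algebra of $U^\R$. Its centre is graded, and meets $\n_\pm$ trivially by \cite[Lemma 1.5]{Ka}. So the centre is $\bigcap_i\Ker\bar\alpha_i$, and
\begin{equation}\label{eq:centre}
\dim Z(\g)=t-a(\R),\qquad\dim\g/[\g,\g]=t-n .
\end{equation}

\begin{theorem}\label{thm:standard}
(a) $U^\R$ is isomorphic to a twist deformation of Drinfeld's QUEA if and only if $\R$ is straight.

(b) $U^\R$ is isomorphic to a polar 2--cocycle deformation of the double version if and only if $\R$ is split.

(c) $U^\R$ is deformation equivalent to Drinfeld's QUEA if and only if the $2n$ vectors $\bar w_i^\pm$ are independent and at least one of the following holds:
\begin{itemize}
\item $t>2n-r$;
\item $n-a(\R)$ is even;
\item some permutation $\theta$ preserving $DA$ has $\sgn(\theta)=-1$.
\end{itemize}
In particular, the double version is deformation equivalent to Drinfeld's QUEA.

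(d) All FoMpQUEAs with Cartan matrix $A$ are deformation equivalent to Drinfeld's QUEAs if and only if $\det A\ne0$.
\end{theorem}

\begin{proof}
The ``if'' parts of (a) and (b) follow from Proposition \ref{prop:normal} and \S\ref{toral}. A twist does not change $\g$, and by \eqref{eq:centre} straightness means $\dim Z(\g)=\dim\g/[\g,\g]$. This proves (a). By Proposition \ref{prop:link} and the last part of Theorem \ref{thm:inv}, polar 2--cocycles preserve the independence of the $\bar T_i^\pm$. This proves (b).

In (c), independence of the $\bar w_i^\pm$ means $M(\R)=\OO^{2n}$. This holds for standard realizations, so it is necessary. Assume it. Then $t\ge2n-r$, with equality exactly when $\R$ is tight. In the tight case $\bar\fl_\R$ is spanned by the $\bar S_i$ and the $\bar v_y$ with $y\in\Ker A$. Its projection to $\bar\h^*$ has dimension $a(\R)-r$, so $\varepsilon(\R)=(-1)^{a(\R)-r}$. For a standard realization $a(\R)=n$. Now apply Theorem \ref{thm:main}(d).

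If $\det A\ne0$, every realization is straight. If $\det A=0$, take $t=n$ and all $\Lambda_i=0$. Then $w_y^+=w_y^-$ for $y\in\Ker A$, so the condition in (c) fails. This proves (d).
\end{proof}

One may also ask for less, and allow as target any realization of $DA$. Call the corresponding FoMpQUEAs \emph{uniparameter}.

\begin{theorem}\label{thm:remove}
(a) Every FoMpQUEA becomes uniparameter after one toral twist and one toral 2--cocycle. If $n-r\le1$, the twist suffices.

(b) If $n-r\ge2$, there is a FoMpQUEA with Cartan matrix $A$ which is neither a twist deformation nor a polar 2--cocycle deformation of any uniparameter one.
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{prop:normal}(a) and \S\ref{toral}.

For (b), note that $r\ge2$, since a generalized Cartan matrix of rank one has size at most two. Choose a rational antisymmetric matrix $X$ with $DA\,X\,DA\ne0$. Choose rational linear forms $\ell_1,\ell_2$ which are independent on $\Ker A$. For $s\in\QQ$ put $Z=sX\,DA$. For each permutation $\theta$ preserving $DA$, the equation
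\begin{equation}\label{eq:cayley}
1-Z=\theta(1+Z)\quad\text{on }\QQ^n/\Ker A
\end{equation}
holds for at most one $s$. Fix $s$ for which it never holds. Define $\R$ on the basis $S_1,\dots,S_n,H_1,H_2$ by
\[
\alpha_j(S_i)=d_ia_{ij}\,,\qquad\alpha_y(H_k)=\hbar\,\ell_k(y),\qquad\Lambda_y=S_{Zy}+\ell_1(y)H_2-\ell_2(y)H_1\,.
\]
The form $\alpha_z(\Lambda_y)$ is antisymmetric, so this is a realization. Let $\R'$ be a realization of a symmetric matrix $D'A'$.

Suppose that $U^\R$ is a polar 2--cocycle deformation of $U^{\R'}$. For $y\in\Ker\ell_1\cap\Ker\ell_2$ we have $T^+_{(1-Z)y}=T^-_{(1+Z)y}$. Transport this relation to $\bar\h'$ by Theorem \ref{thm:inv}, and apply the $\bar\alpha'_j$. We get
\[
D'A'\pi_+(1-Z)y=D'A'\pi_-(1+Z)y .
\]
These $y$ map onto $\QQ^n/\Ker A$. So \eqref{eq:cayley} holds for $\theta=\pi_+^{-1}\pi_-$, a contradiction.

Suppose that $U^\R$ is a twist deformation of $U^{\R'}$. The $\bar w_i^\pm$ span $\bar\h\oplus\langle\bar\alpha_i\rangle$, which has dimension $t+r$. By Theorem \ref{thm:main}, $t'=t$ and the corresponding span for $\R'$ has the same dimension. By \eqref{eq:centre}, its projection to $\bar\h'^*$ has dimension $a(\R')=a(\R)=r$. So this span contains $\bar\h'$, and therefore the $S'_i$ and $\Lambda'_i$ span $\h'$. All $\Lambda'_i$ are central in $U^{\R'}$, and so are the $S'_y$ with $y\in\Ker A'$. Hence every central element of $\g'$ lifts to a central element of $U^{\R'}$.

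This property passes to twist deformations. So some $H_1+\hbar x$ is central in $U^\R$. Then $-\ad\bar x$ acts on the component of $\g$ of degree $\beta$ by the scalar $\ell_1(\beta)$. Apply the equivariant projection $U(\g)\cong S(\g)\to\g$ to $\bar x$, and take the part $x_0\in\bar\h$ of degree zero. We get $\ell_1(y)=-\bar\alpha_y(x_0)$ for all $y$. The right-hand side vanishes on $\Ker A$, a contradiction.
\end{proof}

\subsection{Final overview}

A FoMpQUEA amounts to a configuration $\{w_i^\pm\}$ in a quadratic module, together with a Lagrangian splitting. Toral twists move one Lagrangian and toral 2--cocycles move the other. Among FoMpQUEAs, arbitrary deformations add exactly one more freedom: the $w_i^+$ and the $w_i^-$ may be relabelled independently.

The affine case shows all the invariants. Let $\delta$ be the primitive positive vector of $\Ker A$, which every diagram automorphism fixes. Write
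\[
v_\delta=c\,S_\delta+\hbar^mz
\]
with $c\in\OO$ and $\bar z,\bar S_\delta$ independent, or put $m=\infty$ if $v_\delta=cS_\delta$. Then $M(\R)$ is the preimage, under pairing with $\delta$ in both summands, of
\[
\OO\,(1+c,\,1-c)+\hbar^m\OO\,(1,-1)\subseteq\OO^2 .
\]
So the invariants are $t$, $m$ and $c$ modulo $\hbar^m$. The sign $\varepsilon$ is a further invariant exactly when $m<\infty$, $t=n+1$ and no diagram automorphism has $\sgn=-1$.

All values of $m$, $c$ and $\varepsilon$ occur, even with $P=DA$. Choose a rational linear form $\ell$ with $\ell(\delta)=1$, and let $\h$ have basis $S_1,\dots,S_n,H$. Consider the two realizations
\begin{align*}
\Lambda_y&=\ell(y)\,(cS_\delta+\hbar^mH),&\alpha_y(H)&=0;\\
\Lambda_y&=\ell(y)\,cS_\delta\,,&\alpha_y(H)&=\hbar^m\ell(y).
\end{align*}
Both have invariants $m$ and $c$, and for finite $m$ their signs are $+1$ and $-1$. For $m=c=0$, the second gives Drinfeld's quantum affine algebra. The first has a second central element in place of the derivation. In type $E_8^{(1)}$, no chain of deformations joins these two algebras. In type $A_1^{(1)}$, the exchange of the two nodes has $\sgn=-1$. So there the two algebras are deformation equivalent, although their realizations are not related by toral deformations of realizations.

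\end{document}
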